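\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of conditional scattering for supercritical NLW]
{A short proof of conditional scattering for the defocusing
energy-supercritical wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip and Visan proved that for even $p>4$, a solution of
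$u_{tt}-\Delta u+|u|^pu=0$ in three space dimensions obeys a spacetime bound
depending only on the supremum of its critical Sobolev norm. We give a short
proof, valid for all real $p>4$. The main step is to show that a minimal
counterexample has finite energy. We deduce this from the existence of a single
timelike separated pair of concentration regions, by one application of the
Lax--Phillips form of the Huygens principle. No decay rate for the solution is
needed, and there is no division into blowup scenarios.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nlw}
u_{tt}-\Delta u+F(u)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),
\end{equation}
for a real-valued function of $(t,x)\in\R\times\R^3$, with $F(u)=|u|^pu$ and
$p>4$. The rescaling $u\mapsto\lambda^{2/p}u(\lambda t,\lambda x)$ maps solutions
to solutions and preserves the norm of the data in
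\[
\cH:=\dot H^{s_c}(\R^3)\times\dot H^{s_c-1}(\R^3),\qquad s_c:=\tfrac32-\tfrac2p.
\]
Since $s_c>1$, this norm is not controlled by the energy
\[
E(u)=\int_{\R^3}\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+\tfrac1{p+2}|u|^{p+2}\,dx.
\]
Conversely, data in $\cH$ may have infinite energy. We write $\vec u=(u,u_t)$ and
denote by $U(t)$ the free wave group, which is unitary on $\cH$.

\begin{definition}[Solution]\label{D:solution}
A \emph{solution} on an interval $I$ is a function $u$ with $\vec u\in C(I;\cH)$
that lies in $L^{2p}_{t,x}(J\times\R^3)$ for each compact $J\subseteq I$ and
satisfies
\begin{equation}\label{duhamel}
U(-t)\vec u(t)=U(-t_0)\vec u(t_0)-\int_{t_0}^tU(-s)\bigl(0,F(u(s))\bigr)\,ds
\qtq{for}t_0,t\in I.
\end{equation}
It has \emph{maximal lifespan} if it admits no proper extension, and is
\emph{global} if $I=\R$. Its \emph{scattering size} is
$S_I(u):=\int_I\int_{\R^3}|u|^{2p}\,dx\,dt$.
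\end{definition}

\begin{definition}[Blowup]
A solution on $I$ \emph{blows up forward} if $S_{[t_0,\sup I)}(u)=\infty$ for some
$t_0\in I$. Backward blowup is defined by time reversal.
\end{definition}

Our purpose is to give a simple proof of the following theorem, which for even $p$
is the main result of Killip and Visan \cite{KV}.

\begin{theorem}[Spacetime bounds]\label{T:main}
Let $p>4$. For each $M<\infty$ there is $C(M)<\infty$ such that every solution
$u:I\times\R^3\to\R$ with $\sup_{t\in I}\|\vec u(t)\|_{\cH}\le M$ satisfies
$S_I(u)\le C(M)$.
\end{theorem}

Together with the local theory (Theorem~\ref{T:local}), this gives

\begin{corollary}[Scattering]
A maximal-lifespan solution that is bounded in $\cH$ is global, and
$U(-t)\vec u(t)$ converges in $\cH$ as $t\to\pm\infty$.
\end{corollary}

For $p=4$ the hypothesis follows from conservation of energy, and the conclusion
is classical; see \cite{BG,Grillakis,SS}. For $p>4$, Kenig and Merle
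\cite{KM:super} proved scattering for radial solutions that are bounded in $\cH$,
and the symmetry assumption was removed in \cite{KV}. We know of no other proof in
the non-radial case. The non-radial problem with $2<p<4$ was settled later by
Dodson, Lawrie, Mendelson, and Murphy \cite{DLMM}.

These three papers, like the present one, follow the concentration-compactness and
rigidity method of Kenig and Merle \cite{KM:NLS}, which grew out of work of
Bourgain \cite{Bourgain} and Keraani \cite{Keraani}. One constructs a minimal
counterexample and then tries to contradict a monotonicity formula. For
\eqref{nlw} the formula is the Morawetz inequality, and the difficulty is that it
requires finite energy.

In \cite{KV} the counterexamples are sorted into three scenarios, and for the two
global ones finite energy is reached in four stages. The center of the solution is
shown to move at a speed bounded away from that of light. The solution is placed
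in $L^\infty_tL^q_x$ for some $q<3p/2$. It is shown to decay at a power rate away
from its center. Finally, the regularity is lowered in small increments by a
localized double Duhamel argument, which rests on an oscillatory integral estimate
for diffraction through an aperture. The proof below uses only a weak form of the
first stage, and replaces the other three by one linear inequality.

\subsection{Outline of the proof}

For $\lambda>0$ and $y\in\R^3$, define the \emph{symmetry}
\[
g_{\lambda,y}(f_0,f_1):=\bigl(\lambda^{\frac2p}f_0(y+\lambda\,\cdot),\
\lambda^{1+\frac2p}f_1(y+\lambda\,\cdot)\bigr).
\]
The symmetries form a group of unitary operators on $\cH$. If $u$ is a solution,
then $t\mapsto g_{\lambda,y}\vec u(t_0+\lambda t)$ defines a solution with the same
scattering size.

\begin{definition}[Almost periodicity]\label{D:ap}
A solution on $I$ is \emph{almost periodic} if there are a compact set
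$\cK\subset\cH\setminus\{0\}$ and functions $N:I\to(0,\infty)$ and $x:I\to\R^3$
such that
\[
g_{1/N(t),\,x(t)}\,\vec u(t)\in\cK\qtq{for all}t\in I.
\]
Borrowing a term from \cite{KV}, we call an almost periodic maximal-lifespan
solution an \emph{enemy}.
\end{definition}

Theorem~\ref{T:main} is the combination of the next two statements.

\begin{theorem}[Reduction to almost periodic solutions]\label{T:reduction}
If Theorem~\ref{T:main} is false, then an enemy exists.
\end{theorem}

\begin{theorem}[Rigidity]\label{T:rigidity}
There are no enemies.
\end{theorem}

Theorem~\ref{T:reduction} is not new; in \cite{KV} it is quoted from
\cite{KM:super}. As that paper is written for radial solutions, we include a proof
in Section~\ref{S:reduction}. It removes a single bubble, in the spirit of
\cite{Bourgain}, and needs no profile decomposition.

Theorem~\ref{T:rigidity} is proved in Sections~\ref{S:global}--\ref{S:soliton}. Put
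\[
\gamma:=s_c-1=\tfrac12-\tfrac2p\in(0,\tfrac12).
\]
A bound in $\cH$ limits the energy in a ball of radius $R$ to $O(R^{2\gamma})$,
while an enemy carries energy $\gtrsim N(t)^{-2\gamma}$ within distance $1/N(t)$
of $x(t)$. In Section~\ref{S:global} we use the local energy inequality to show
that $N(t)$ varies slowly. It follows that enemies are global and that
$U(-t)\vec u(t)\wto0$ as $t\to\pm\infty$.

In Section~\ref{S:timelike} we find two times $t_-<t_+$ at which the bulk of the
solution lies in opposite halves of one solid light cone. As in \cite[\S4]{KV}, the
reason is that travel along a light cone would produce too much energy flux.
Because one pair of times suffices, the argument is brief.

Section~\ref{S:energy} is the heart of the matter. Outside this cone, and outside
the time interval $[t_-,t_+]$, the enemy coincides with small solutions. The strong
Huygens principle, in the form given to it by Lax and Phillips \cite{LP}, shows
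that the data can be estimated without looking inside the cone at those times. We
carry out the estimate in a truncated energy norm $\|\cdot\|_R$, which is finite on
$\cH$ and increases to the energy norm as $R\to\infty$. After rescaling, the result
is
\[
\|\vec u(0)\|_R\le C+\tfrac12\|\vec u(0)\|_R\qtq{uniformly in}R.
\]
Undoing the rescaling gives $E(u)\sim N(t)^{-2\gamma}$ for every $t$. Thus $N(t)$
is essentially constant, and in Section~\ref{S:soliton} the Morawetz inequality
finishes the proof as in \cite[\S9]{KV}.

The closest precedent for Section~\ref{S:energy} is \cite[\S4]{DLMM}. There
spacetime is divided in the same way, into a time slab, the exterior of a double
cone, and its interior, and the Huygens principle removes the interaction between
the two interior pieces. That argument raises the regularity of a subluminal
soliton-like solution when $p<4$. Here the regularity must be lowered, and the
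truncated norms do this in one step, with no hypothesis on $N(t)$. Our linear
inequality, Proposition~\ref{P:cones}, can also be viewed as a version in these
norms of the exterior energy estimate of Duyckaerts, Kenig, and Merle \cite{DKM}.

No result of \cite{KV} or \cite{DLMM} is used. We rely only on the Strichartz
estimates, the local theory that follows from them, and textbook facts about
Sobolev spaces.

\section{Notation and useful lemmas}\label{S:notation}

Implicit constants may always depend on $p$. The closed ball with center $y$ and
radius $R$ is $B(y,R)$. For $f=(f_0,f_1)\in\cH$ we set
\[
\|f\|_{\cH^1}^2:=\|\nabla f_0\|_{L^2}^2+\|f_1\|_{L^2}^2\in[0,\infty].
\]
Sobolev embedding gives
\begin{equation}\label{sobolev}
\|f_0\|_{L^{3p/2}}+\|(\nabla f_0,f_1)\|_{L^{3p/(p+2)}}\lesssim\|f\|_{\cH}
\qtq{and}\|f_0\|_{L^6}\lesssim\|f\|_{\cH^1}.
\end{equation}
Let $a=\frac{4p}{p-4}$ and $b=\frac{4p}{p+4}$, so that $\frac1a+\frac1b=\frac12$.
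On $I\times\R^3$ we use the norms
\begin{gather*}
\|u\|_{X(I)}:=\|u\|_{L^{2p}_{t,x}}+\|\nabla u\|_{L^a_tL^b_x},\qquad
\|G\|_{Y(I)}:=\|\nabla G\|_{L^{b'}_tL^{a'}_x},\\
\|u\|_{Z(I)}:=\|\vec u\|_{L^\infty_t\cH}+\|u\|_{L^p_tL^{3p}_x}+\|u\|_{X(I)}.
\end{gather*}
The pairs $(2p,2p)$, $(p,3p)$, $(a,b)$, and $(b,a)$ are wave admissible, at
regularities $s_c$, $s_c$, $\gamma$, and $1-\gamma$, respectively. Hence we have
the following.

\begin{lemma}[Strichartz estimates, \cite{GV,KT}]\label{L:strichartz}
If $u_{tt}-\Delta u=G$ on $I\times\R^3$ and $t_0\in I$, then
$\|u\|_{Z(I)}\lesssim\|\vec u(t_0)\|_{\cH}+\|G\|_{Y(I)}$.
\end{lemma}

For $R>0$, the \emph{truncated energy norm} of $f\in\cH$ is
\[
\|f\|_R:=\bigl\|\min(1,R|\nabla|)^\gamma f\bigr\|_{\cH^1}.
\]
It is invariant under $U(t)$, it is at most $R^\gamma\|f\|_{\cH}$, and it increases
to $\|f\|_{\cH^1}$ as $R\to\infty$. It can be expressed through the differences
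$D_yf:=f(\cdot+y)-f$.

\begin{lemma}[Finite differences]\label{L:differences}
Each $D_y$ is bounded from $\cH$ to $\cH^1$, and uniformly in $R$,
\begin{equation}\label{differences}
\|f\|_R^2\sim R^{2\gamma}\int_{|y|\ge R}\|D_yf\|_{\cH^1}^2\,\frac{dy}{|y|^{3+2\gamma}}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|e^{iy\cdot\xi}-1|\lesssim|y|^\gamma|\xi|^\gamma$.
The average of $|e^{iy\cdot\xi}-1|^2$ over the sphere $|y|=\rho$ is comparable to
$\min(1,\rho|\xi|)^2$, and
\[
R^{2\gamma}\int_R^\infty\min(1,\rho|\xi|)^2\,\frac{d\rho}{\rho^{1+2\gamma}}
\sim\min(1,R|\xi|)^{2\gamma}.
\]
Now apply Plancherel's theorem.
\end{proof}

Let $\cD_\pm$ be the closed linear span in $\cH$ of
\[
\bigl\{U(-t)f:\ \pm t>0\text{ and }f\in\cH\text{ is supported in }B(0,|t|)\bigr\}.
\]
The finite-energy analogues of these spaces are orthogonal to one another
\cite{LP}. We need to know that they remain transverse in the truncated norms.

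\begin{proposition}[Transversality]\label{P:cones}
For $f\in\cH$, $h_+\in\cD_+$, and $h_-\in\cD_-$,
\[
\|f\|_R\lesssim\|f-h_+\|_R+\|f-h_-\|_R,
\]
with a constant that depends only on $p$.
\end{proposition}

\begin{proof}
We use the translation representation of \cite{LP}. Define $\cR f(\sigma,\omega)$
on $\R\times S^2$ by prescribing its Fourier transform in $\sigma$:
\[
\widehat{\cR f}(\zeta,\omega):=i\zeta\bigl[\hat f_1(\zeta\omega)
-i\zeta\hat f_0(\zeta\omega)\bigr],\qquad\zeta\in\R.
\]
For any weight $w\ge0$, polar coordinates and the parallelogram law give
\begin{equation}\label{isometry}
\int_{S^2}\int_\R w(|\zeta|)\,|\widehat{\cR f}|^2\,d\zeta\,d\omega
=2\int_{\R^3}w(|\xi|)\bigl(|\xi|^2|\hat f_0|^2+|\hat f_1|^2\bigr)\,d\xi.
\end{equation}
In particular, $\cR$ maps $\cH$ boundedly into $L^2(S^2;\dot H^\gamma(\R))$, which
embeds in $L^2(S^2;L^{p/2}(\R))$.

If $v$ is a free wave, then $(\partial_t+i\zeta)(\partial_t-i\zeta)\hat
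v(t,\zeta\omega)=0$. Therefore
\[
[\cR U(-t)f](\sigma,\omega)=[\cR f](\sigma+t,\omega).
\]
If $f$ is supported in $B(0,|t|)$, then $\zeta\mapsto\hat f_j(\zeta\omega)$ is the
Fourier transform of $\sigma\mapsto\int_{x\cdot\omega=\sigma}f_j$, and so $\cR f$
is supported in $|\sigma|\le|t|$. Thus $\cR U(-t)f$ is supported in
$|\sigma+t|\le|t|$. Passing to closed spans, we find that $\cR h_\pm=0$ where
$\pm\sigma>0$. Consequently,
\begin{equation}\label{splitting}
\cR f=1_{\{\sigma>0\}}\cR(f-h_+)+1_{\{\sigma<0\}}\cR(f-h_-).
\end{equation}

Let $P$ denote multiplication by either indicator. Because $\gamma<\frac12$, this
operator is bounded on $\dot H^\gamma(\R)$; cf.\ \cite{Strichartz}. Indeed,
\[
\|P\phi\|_{\dot H^\gamma}^2
\sim\iint\frac{|P\phi(\sigma)-P\phi(\sigma')|^2}{|\sigma-\sigma'|^{1+2\gamma}}
\,d\sigma\,d\sigma'
\lesssim\|\phi\|_{\dot H^\gamma}^2+\int\frac{|\phi(\sigma)|^2}{|\sigma|^{2\gamma}}\,d\sigma
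\lesssim\|\phi\|_{\dot H^\gamma}^2,
\]
where the last step is Hardy's inequality. Splitting $\phi=\phi_{\rm hi}+\phi_{\rm
lo}$ sharply at frequency $1/R$, we deduce that
\begin{align*}
\bigl\|\min(1,R|\partial_\sigma|)^\gamma P\phi\bigr\|_{L^2}
&\le\|P\phi_{\rm hi}\|_{L^2}+R^\gamma\|P\phi_{\rm lo}\|_{\dot H^\gamma}\\
&\lesssim\bigl\|\min(1,R|\partial_\sigma|)^\gamma\phi\bigr\|_{L^2}.
\end{align*}
Apply this to both terms in \eqref{splitting} for each $\omega$, and then use
\eqref{isometry}.
\end{proof}

\section{NLW background}\label{S:background}

Since $\frac1{b'}=\frac12+\frac1a$ and $\frac1{a'}=\frac12+\frac1b$, the chain rule
and H\"older's inequality give
\begin{equation}\label{nonlinear}
\begin{aligned}
\|F(u)\|_Y&\lesssim\|u\|_{L^{2p}_{t,x}}^p\|u\|_X,\\
\|F(u)-F(v)\|_Y&\lesssim\bigl(\|u\|_X+\|v\|_X\bigr)^p\|u-v\|_X.
\end{aligned}
\end{equation}
These bounds and Lemma~\ref{L:strichartz} yield the standard local theory; compare
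\cite[\S2]{KM:super}, where no symmetry is assumed.

\begin{theorem}[Local theory]\label{T:local}
Each $f\in\cH$ is the value at time $t_0$ of a unique maximal-lifespan solution
$u$. Its lifespan is open, and the following hold.
\begin{enumerate}
\item[(i)] The solution blows up at each finite endpoint of its lifespan.
\item[(ii)] If $t_0\in I$ and $S_I(u)\le L$, then $\|u\|_{Z(I)}\le
C(L)\|f\|_{\cH}$, and $U(-t)\vec u(t)$ has limits in $\cH$ at both ends of $I$.
\item[(iii)] If $\|f\|_{\cH}$ is small enough, then $u$ is global and
$\|u\|_{Z(\R)}\lesssim\|f\|_{\cH}$.
\item[(iv)] \emph{(Stability)} Given $L,\eps>0$, there is $\delta>0$ with the
following property. Suppose that $v_{tt}-\Delta v+F(v)=G$ on an interval $I\ni
t_0$, that $\|v\|_{Z(I)}\le L$, and that $\|G\|_{Y(I)}+\|f-\vec
v(t_0)\|_{\cH}\le\delta$. Then $u$ exists on $I$ and $\|u-v\|_{Z(I)}\le\eps$.
\item[(v)] \emph{(Finite speed)} If $v$ is a solution and $f-\vec v(t_0)$ is
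supported in $B(y,R)$, then $\vec u(t)-\vec v(t)$ is supported in
$B(y,R+|t-t_0|)$ while both exist.
\end{enumerate}
\end{theorem}

Existence and (i)--(iv) come from the contraction argument, applied on subintervals
where the coefficients in \eqref{nonlinear} are small. Uniqueness in the class of
Definition~\ref{D:solution}, and (v), come from the $L^{4/3}_{t,x}\to L^4_{t,x}$
Strichartz estimate. On a thin slice of a backward light cone at whose base the
data agree, it gives
$\|u-v\|_{L^4}\lesssim(\|u\|_{L^{2p}}+\|v\|_{L^{2p}})^p\|u-v\|_{L^4}$, and so $u=v$
there.

The nonlinearity is also an acceptable forcing term at the level of the energy. By
H\"older's inequality, on any compact interval $J$,
\begin{equation}\label{L1L2}
\|F(u)\|_{L^1_tL^2_x}\le\int_J\|u(t)\|_{L^{3p}}^{\frac{p+4}2}
\|u(t)\|_{L^{3p/2}}^{\frac{p-2}2}\,dt\lesssim|J|^\gamma\|u\|_{Z(J)}^{p+1}.
\end{equation}

Next we introduce the energy density, together with a minorant for its flux through
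light cones:
\begin{align*}
e[f]&:=\tfrac12|f_1|^2+\tfrac12|\nabla f_0|^2+\tfrac1{p+2}|f_0|^{p+2},\\
m[f]&:=e[f]-|f_1||\nabla f_0|
=\tfrac12\bigl(|f_1|-|\nabla f_0|\bigr)^2+\tfrac1{p+2}|f_0|^{p+2}.
\end{align*}
Unlike the potential energy density, $m[f]$ vanishes identically only if $f=0$.

\begin{lemma}[Local energy]\label{L:local energy}
The maps $e$ and $m$ are continuous from $\cH$ to $L^1_{\rm loc}$. Moreover:
\begin{enumerate}
\item[(i)] $\int_{B(y,R)}e[f]\lesssim
R^{2\gamma}\bigl(\|f\|_{\cH}^2+\|f\|_{\cH}^{p+2}\bigr)$.
\item[(ii)] $R^{-2\gamma}\sup_y\int_{B(y,R)}e[f]\to0$ as $R\to\infty$, uniformly for
$f$ in a compact subset of $\cH$.
\item[(iii)] If $f_n\wto0$ in $\cH$, then $e[f_n]\to0$ in $L^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sobolev}, both maps are continuous into $L^k$ with $k=\frac{3p}{2p+4}>1$.
H\"older's inequality gives
$R^{-2\gamma}\int_{B(y,R)}|\phi|\lesssim\|\phi\|_{L^k}$, and hence (i). For
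$\phi\in C_c$ the left side tends to zero as $R\to\infty$, uniformly in $y$. By
density the same is true uniformly on compact subsets of $L^k$, which proves (ii).
Part (iii) is the Rellich--Kondrachov theorem, since $s_c>1$ and $p+2<\frac{3p}2$.
\end{proof}

\begin{lemma}[Energy flux]\label{L:flux}
For any solution and any $s,t$ in its lifespan,
\begin{equation}\label{local monotone}
\int_{B(y,R)}e[\vec u(s)]\,dx\le\int_{B(y,R+|t-s|)}e[\vec u(t)]\,dx.
\end{equation}
In particular, $E(u)\in[0,\infty]$ is independent of time. If $u$ is global with
$\|\vec u\|_{L^\infty_t\cH}\le M$, then for all $(t_0,x_0)$ and $0<\rho\le T$,
\begin{equation}\label{flux}
\int_{|t-t_0|\le T}\int_{\left||x-x_0|-|t-t_0|\right|\le\rho}m[\vec u(t)]\,dx\,dt
\lesssim_M\rho\,T^{2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\partial_te[\vec u]=\nabla\cdot(u_t\nabla u)$ holds in the sense of
distributions, as one sees by mollifying in $x$ and using \eqref{L1L2}. Let $\psi$
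be Lipschitz, non-increasing, and zero near $+\infty$. Then
\begin{align*}
\frac{d}{dt}\int\psi(|x|-t)\,e[\vec u]\,dx
&=\int|\psi'(|x|-t)|\,\bigl(e[\vec u]+u_t\,\tfrac{x}{|x|}\cdot\nabla u\bigr)\,dx\\
&\ge\int|\psi'(|x|-t)|\,m[\vec u]\,dx\ge0.
\end{align*}
Up to translation and time reversal, \eqref{local monotone} follows by letting
$\psi$ approach $1_{(-\infty,R]}$. For \eqref{flux}, take
$\psi(\sigma)=\min\{2\rho,(\rho-\sigma)_+\}$ and integrate over $[0,T]$. The
boundary term at $t=T$ is at most $2\rho\int_{B(0,2T)}e[\vec u(T)]$, to which
Lemma~\ref{L:local energy}(i) applies.
\end{proof}

Our last preliminary says that small solutions are nearly free in every truncated
norm.

\begin{lemma}[Small solutions]\label{L:small}
Let $v$ be a global solution with $\|\vec v(t_0)\|_{\cH}\le\eta$, where $\eta$ is
small in terms of $p$. Let $h$ be the limit of $U(-t)\vec v(t)$ as $t\to+\infty$ or
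as $t\to-\infty$. Then, uniformly in $R$,
\[
\|h-U(-t_0)\vec v(t_0)\|_R\lesssim\eta^p\,\|\vec v(t_0)\|_R.
\]
\end{lemma}

\begin{proof}
By \eqref{duhamel}, H\"older's inequality, \eqref{sobolev}, and
Theorem~\ref{T:local}(iii),
\begin{align*}
\sup_t\bigl\|D_y\bigl[U(-t)\vec v(t)-U(-t_0)\vec v(t_0)\bigr]\bigr\|_{\cH^1}
&\le\|D_yF(v)\|_{L^1_tL^2_x}\\
&\lesssim\|v\|_{L^p_tL^{3p}_x}^p\|D_yv\|_{L^\infty_tL^6_x}
\lesssim\eta^p\|D_y\vec v\|_{L^\infty_t\cH^1}.
\end{align*}
The last norm is finite by Lemma~\ref{L:differences}. For small $\eta$, the
inequality just proved therefore shows that it is at most
$2\|D_y\vec v(t_0)\|_{\cH^1}$. Let $t\to\pm\infty$, square, and integrate in $y$
using \eqref{differences}.
\end{proof}

\section{Enemies are global}\label{S:global}

From here through Section~\ref{S:soliton}, $u$ is an enemy with lifespan $I$. As
$\cK$ is compact and omits zero, there is $R_0$ for which $\int_{B(0,R_0)}m[f]$ has
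a positive lower bound on $\cK$. Dividing $N(t)$ by $R_0$ and rescaling $\cK$, we
may assume that $R_0=1$. Thus for some $c_0>0$,
\begin{equation}\label{core}
\int_{B(x(t),1/N(t))}e[\vec u(t)]\,dx\ge\int_{B(x(t),1/N(t))}m[\vec u(t)]\,dx
\ge c_0N(t)^{-2\gamma}.
\end{equation}
Unless stated otherwise, constants in these four sections depend only on $p$ and
$\cK$. Rescalings and spacetime translates of $u$ are enemies with the same $\cK$.
So we may move any chosen time to $0$ and arrange that $N(0)=1$, without affecting
the constants.

\begin{lemma}[Slow variation]\label{L:slow}
For each $K>0$ there is $C(K)$ such that
\[
s,t\in I\text{ and }|t-s|N(s)\le K\quad\implies\quad N(t)\le C(K)N(s).
\]
\end{lemma}

\begin{proof}
Let $\beta(\rho):=\rho^{-2\gamma}\sup_{f\in\cK}\sup_y\int_{B(y,\rho)}e[f]$ and
$R:=(K+1)/N(s)$. By \eqref{core}, \eqref{local monotone}, and scaling,
\[
c_0N(s)^{-2\gamma}\le\int_{B(x(s),R)}e[\vec u(t)]\,dx\le R^{2\gamma}\beta(RN(t)).
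\]
Thus $\beta(RN(t))\ge c_0(K+1)^{-2\gamma}$. By Lemma~\ref{L:local energy}(ii), this
bounds $RN(t)$ in terms of $K$.
\end{proof}

\begin{corollary}[Global existence]\label{C:global}
We have $I=\R$. If $N(0)=1$, then
\begin{enumerate}
\item[(i)] $\sup_{|t|\le T}N(t)+S_{[-T,T]}(u)\lesssim_T1$ for each $T>0$;
\item[(ii)] $N(t)\ge K/T$ whenever $|t|\le T$ and $T>KC(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Normalize so that $N(0)=1$. By compactness and stability, there is $\delta>0$ such
that all solutions with data in $\cK$ exist on $[-\delta,\delta]$ and have
scattering size at most one there. For $t\in I\cap[-T,T]$, Lemma~\ref{L:slow} gives
$N(t)\le C(T)$. Hence $u$ exists within time $\delta/C(T)$ of $t$, with scattering
size at most one. This proves that $I=\R$ and gives (i). If $|t|\le T$ and
$N(t)<K/T$, then the lemma gives $1=N(0)\le C(K)N(t)<KC(K)/T$. This proves (ii).
\end{proof}

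The following familiar property is equivalent to the no-waste Duhamel formulae of
\cite{KV}.

\begin{corollary}[No radiation]\label{C:no radiation}
$U(-t)\vec u(t)\wto0$ in $\cH$ as $t\to\pm\infty$.
\end{corollary}

\begin{proof}
Write $g(t)=g_{1/N(t),x(t)}$. For $h\in\cH$,
\[
\langle U(-t)\vec u(t),h\rangle_{\cH}
=\bigl\langle U(-tN(t))\,g(t)\vec u(t),\ g(t)h\bigr\rangle_{\cH}.
\]
Here $g(t)\vec u(t)\in\cK$, and $|t|N(t)\to\infty$ by
Corollary~\ref{C:global}(ii). By compactness and density, it suffices to show that
$\sup_{\lambda,y}|\langle U(\tau)f,g_{\lambda,y}h\rangle_{\cH}|\to0$ as
$|\tau|\to\infty$ when $\hat f,\hat h\in C^\infty_c(\R^3\setminus\{0\})$. In that
case the inner product vanishes unless $\lambda\sim_{f,h}1$. For such $\lambda$ it
is $O_{f,h}(\|U(\tau)f\|_{L^\infty_x})$, which tends to zero.
\end{proof}

\section{Enemies fall behind light}\label{S:timelike}

Fix $\eta>0$, small in terms of $p$ and $c_0$. Let $\chi$ be a smooth function that
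is supported in $B(0,1)$ and equals one near the origin. Multiplication by
$\chi(\cdot/A)$ is bounded on $\cH$ because $s_c<\frac32$, and the bound is
independent of $A$ by scaling. By density, these operators converge strongly to the
identity as $A\to\infty$. We may therefore fix $A\ge1$ such that
$\|(1-\chi(\cdot/A))f\|_{\cH}\le\eta$ for all $f\in\cK$. Set
\[
r(t):=A/N(t).
\]
Cutting off $\vec u(s)$ in this way and applying Theorem~\ref{T:local}(iii) and
(v), we obtain for each $s\in\R$ a global solution $v^s$ with
\begin{equation}\label{exterior}
\|\vec v^{\,s}(s)\|_{\cH}\le\eta\qtq{and}
\operatorname{supp}\bigl(\vec u(t)-\vec v^{\,s}(t)\bigr)\subseteq
B\bigl(x(s),r(s)+|t-s|\bigr).
\end{equation}

\begin{lemma}[Speed limit]\label{L:speed}
For all $s,t\in\R$,
\[
|x(t)-x(s)|\le|t-s|+r(t)+r(s).
\]
\end{lemma}

\begin{proof}
Otherwise $\vec u(t)=\vec v^{\,s}(t)$ on $B(x(t),1/N(t))$. As
$\|\vec v^{\,s}(t)\|_{\cH}\lesssim\eta$, the energy in this ball would be at most
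$C(p)\eta^2N(t)^{-2\gamma}$, by Lemma~\ref{L:local energy}(i). This contradicts
\eqref{core}.
\end{proof}

\begin{proposition}[A timelike pair]\label{P:timelike}
There is a constant $T$ such that if $N(0)=1$, then some pair of times $0\le
t_-<t_+\le T$ satisfies
\begin{equation}\label{timelike}
|x(t_+)-x(t_-)|+r(t_+)+r(t_-)\le t_+-t_-.
\end{equation}
\end{proposition}

\begin{proof}
Let $K\ge8A$ be large and put $T=2KC(K)$, so that $N(t)\ge K/T$ on $[0,T]$ by
Corollary~\ref{C:global}. As $N$ is bounded on $[0,T]$, we can choose
$t_0\in[0,T]$ with $r(t_0)\le2r(t)$ for all $t\in[0,T]$.

Suppose that no pair satisfies \eqref{timelike}. Together with
Lemma~\ref{L:speed}, this implies
\begin{equation}\label{on cone}
\bigl||x(t)-x(t_0)|-|t-t_0|\bigr|\le3r(t)\qtq{for all}t\in[0,T].
\end{equation}
For dyadic $\lambda\ge K/(2T)$, let $\Omega_\lambda$ be the set of $t\in[0,T]$ for
which
\[
\int_{\left||x-x(t_0)|-|t-t_0|\right|\le4A/\lambda}m[\vec u(t)]\,dx
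\ge c_0(2\lambda)^{-2\gamma}.
\]
If $\lambda\le N(t)<2\lambda$, then by \eqref{on cone} the region of integration
contains $B(x(t),1/N(t))$, and so $t\in\Omega_\lambda$ by \eqref{core}. Hence these
sets cover $[0,T]$. On the other hand, \eqref{flux} with $\rho=4A/\lambda\le T$ and
Chebyshev's inequality give
\[
|\Omega_\lambda|\lesssim\lambda^{2\gamma-1}T^{2\gamma}=T(\lambda T)^{-4/p}.
\]
Summing over $\lambda$ yields $T\lesssim TK^{-4/p}$, with a constant independent of
$K$. This is false for $K$ large.
\end{proof}

\section{Enemies have finite energy}\label{S:energy}

\begin{theorem}[Finite energy]\label{T:energy}
For every $t\in\R$ we have $E(u)\sim N(t)^{-2\gamma}$.
\end{theorem}

\begin{proof}
The lower bound is contained in \eqref{core}. The upper bound is invariant under
the symmetries, so it suffices to prove $E(u)\lesssim1$ when $N(0)=1$.

Take $t_\pm$ from Proposition~\ref{P:timelike}. By Corollary~\ref{C:global}(i) and
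Theorem~\ref{T:local}(ii),
\begin{equation}\label{slab}
t_+-t_-\lesssim1\qtq{and}\|u\|_{Z([t_-,t_+])}\lesssim1.
\end{equation}
We have no further use for the normalization $N(0)=1$, and we now move the origin
of spacetime to the point $(t_-+r(t_-),x(t_-))$. In the new coordinates,
\eqref{timelike} implies that $t_-<0<t_+$ and
$B(x(t_\pm),r(t_\pm))\subseteq B(0,|t_\pm|)$. Writing $v_\pm:=v^{t_\pm}$, we see
from \eqref{exterior} that
\begin{equation}\label{in cone}
\operatorname{supp}\bigl(\vec v_\pm(t)-\vec u(t)\bigr)\subseteq B(0,|t|)
\qtq{whenever}\pm t\ge|t_\pm|.
\end{equation}
Define
\[
k_\pm:=U(-t_\pm)\vec v_\pm(t_\pm)\qtq{and}
h_\pm:=\lim_{t\to\pm\infty}U(-t)\vec v_\pm(t).
\]
We make one observation for each of the three regions of spacetime.

\emph{Inside the cone.} By \eqref{in cone},
$U(-t)[\vec v_\pm(t)-\vec u(t)]\in\cD_\pm$ for $\pm t\ge|t_\pm|$. By
Corollary~\ref{C:no radiation}, these vectors converge weakly to $h_\pm$. Closed
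subspaces are weakly closed, so $h_\pm\in\cD_\pm$.

\emph{The time slab.} By \eqref{duhamel},
\[
\|\vec u(0)-k_\pm\|_{\cH^1}\le\|\vec u(t_\pm)-\vec v_\pm(t_\pm)\|_{\cH^1}
+\|F(u)\|_{L^1_tL^2_x([t_-,t_+]\times\R^3)}\le Q
\]
for a constant $Q=Q(p,\cK)$. Here the first term is controlled by \eqref{in cone}
and Lemma~\ref{L:local energy}(i), and the second by \eqref{L1L2}; in both cases we
use \eqref{slab}.

\emph{Outside the cone.} By Lemma~\ref{L:small},
\[
\|k_\pm-h_\pm\|_R\le C(p)\eta^p\|k_\pm\|_R
\le C(p)\eta^p\bigl(\|\vec u(0)\|_R+Q\bigr).
\]

Inserting these three facts into Proposition~\ref{P:cones}, we obtain
\[
\|\vec u(0)\|_R\le C(p)\sum_\pm\|\vec u(0)-h_\pm\|_R
\le C'(p)\bigl(Q+\eta^p\|\vec u(0)\|_R\bigr).
\]
As $C'(p)$ depends only on $p$, we may assume that $\eta$ was chosen with
$C'(p)\eta^p\le\frac12$. Since $\|\vec u(0)\|_R$ is finite, it is at most
$2C'(p)Q$. Sending $R\to\infty$ gives $\|\vec u(0)\|_{\cH^1}\lesssim1$. Finally,
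\[
\int|u(0)|^{p+2}\,dx\le\|u(0)\|_{L^6}^2\|u(0)\|_{L^{3p/2}}^p\lesssim1
\]
by \eqref{sobolev}. Thus $E(u)\lesssim1$.
\end{proof}

\section{The soliton-like solution}\label{S:soliton}

Since the energy does not depend on time, Theorem~\ref{T:energy} shows that $N(t)$
is bounded above and away from zero. This leaves only the scenario called
soliton-like in \cite{KV}, and we exclude it in the same way. Constants may now
depend on $u$.

\begin{proof}[Proof of Theorem~\ref{T:rigidity}]
Let $\varphi(x)=(1+|x|^2)^{1/2}$. This function is convex, with
$2/\varphi\le\Delta\varphi\le3/\varphi$ and $\Delta^2\varphi=-15\varphi^{-7}$. The
Morawetz identity \cite{Morawetz} reads
\begin{multline*}
-\frac{d}{dt}\int u_t\bigl(\nabla\varphi\cdot\nabla u+\tfrac12u\Delta\varphi\bigr)\,dx\\
=\int\nabla^2\varphi(\nabla u,\nabla u)-\tfrac14u^2\Delta^2\varphi
+\tfrac{p}{2p+4}|u|^{p+2}\Delta\varphi\,dx.
\end{multline*}
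It is justified by mollification in $x$, since $E(u)<\infty$ and \eqref{L1L2}
holds. By Hardy's inequality, the integral on the left is $O(E(u))$. Hence
\begin{equation}\label{morawetz}
\int_0^\infty\int_{\R^3}\frac{|u(t,x)|^{p+2}}{1+|x|}\,dx\,dt\lesssim E(u)<\infty.
\end{equation}

Let $\rho:=\sup_t1/N(t)$. We claim that
\begin{equation}\label{potential}
\int_n^{n+1}\int_{B(x(n),\rho)}|u(t,x)|^{p+2}\,dx\,dt\gtrsim1
\qtq{for all integers}n\ge0.
\end{equation}
Indeed, the data $\vec u(n,\cdot+x(n))$ are precompact in $\cH$. If
\eqref{potential} failed, then by stability some limit point $f$ of these data
would generate a solution that vanishes on $[0,\delta]\times B(0,\rho)$ for some
$\delta>0$. Both components of $f$ would then vanish on $B(0,\rho)$. This is
impossible, since $\int_{B(0,\rho)}e[f]>0$ by \eqref{core}.

Lemma~\ref{L:speed} gives $|x(n)|\lesssim1+n$. So \eqref{potential} bounds the
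integral in \eqref{morawetz} from below by a multiple of $\sum_n(1+n)^{-1}=\infty$,
a contradiction.
\end{proof}

\section{Reduction to almost periodic solutions}\label{S:reduction}

It remains to prove Theorem~\ref{T:reduction}; only Sections~\ref{S:notation}
and~\ref{S:background} are used. Let $L(M)$ be the supremum of $S_I(u)$ over all
compact intervals $I$ and all solutions on $I$ with $\sup_I\|\vec u\|_{\cH}\le M$.
This is non-decreasing in $M$ and finite for small $M$. We assume that
Theorem~\ref{T:main} is false, so that
\[
M_c:=\sup\{M:L(M)<\infty\}\in(0,\infty).
\]

\begin{lemma}[One bubble]\label{L:bubble}
Let $u_n$ be solutions on intervals $J_n$ that are uniformly bounded in $\cH$ and
satisfy $S_{J_n}(u_n)=1$. Along a subsequence, there are $s_n\in J_n$ and
symmetries $g_n$ such that $g_n\vec u_n(s_n)\wto f\ne0$.
\end{lemma}

\begin{proof}
H\"older's inequality and Theorem~\ref{T:local}(ii) give
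\[
1=\|u_n\|_{L^{2p}_{t,x}}^2\le\|u_n\|_{L^p_tL^{3p}_x}\|u_n\|_{L^\infty_tL^{3p/2}_x}
\lesssim\|u_n\|_{L^\infty_tL^{3p/2}_x}.
\]
So $\|u_n(s_n)\|_{L^{3p/2}}\gtrsim1$ for some $s_n\in J_n$. The refined Sobolev
inequality of G\'erard, Meyer, and Oru (see \cite[\S1.3]{BCD}) states that for a
suitable Schwartz function $\theta$,
\[
\|\phi\|_{L^{3p/2}}\lesssim\|\phi\|_{\dot H^{s_c}}^{\frac4{3p}}\,
\sup_{\lambda,y}\Bigl|\int\lambda^{\frac2p}\phi(y+\lambda x)\theta(x)\,dx
\Bigr|^{1-\frac4{3p}}.
\]
Choose $g_n$ to nearly attain the supremum for $\phi=u_n(s_n)$, and pass to a
weakly convergent subsequence.
\end{proof}

\begin{proposition}[Palais--Smale condition]\label{P:PS}
Let $u_n$ be solutions on $[0,T_n]$ with
\[
\limsup_{n\to\infty}\ \sup_{[0,T_n]}\|\vec u_n\|_{\cH}\le M_c\qtq{and}
S_{[0,T_n]}(u_n)\to\infty.
\]
If $\vec u_n(0)\wto f\ne0$, then $\vec u_n(0)\to f$ in $\cH$.
\end{proposition}

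\begin{proof}
Suppose instead that $\|\vec u_n(0)-f\|_{\cH}\gtrsim1$ along a subsequence. Let $v$
and $w_n$ be the maximal-lifespan solutions with data $f$ and $\vec u_n(0)-f$. By
Theorem~\ref{T:local}(iii), there is $c\in(0,M_c)$ such that
\begin{equation}\label{both large}
\|\vec v(t)\|_{\cH}\ge c\qtq{and}\|\vec w_n(t)\|_{\cH}\ge c
\end{equation}
throughout their lifespans. Put $M_1:=(M_c^2-\frac12c^2)^{1/2}$, so that
$L(M_1)<\infty$. Let $J_n$ be the largest subinterval of $[0,T_n]$ containing $0$
on which both solutions exist and
\begin{equation}\label{bootstrap}
S_{J_n}(v)+S_{J_n}(w_n)\le2L(M_1)+1.
\end{equation}
By Theorem~\ref{T:local}(i) and (ii), $J_n$ is compact, $\|w_n\|_{Z(J_n)}$ is
bounded, and $\|v\|_{Z(J)}<\infty$ for $J:=\bigcup J_n$. We set $w_n$ equal to zero
outside $J_n$. As $\vec w_n(0)\wto0$, Lemma~\ref{L:local energy}(iii) and
\eqref{local monotone} show that
\begin{equation}\label{local zero}
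w_n,\ \nabla w_n,\ F(w_n)\to0\qtq{in}L^1_{\rm loc}(\R\times\R^3).
\end{equation}

We first claim that
\begin{equation}\label{decouple F}
\|F(v+w_n)-F(v)-F(w_n)\|_{Y(J_n)}\to0.
\end{equation}
The gradient of this expression is
$O\bigl((|v|+|w_n|)^{p-1}(|w_n||\nabla v|+|v||\nabla w_n|)\bigr)$. By H\"older's
inequality, it suffices to show that $w_n\nabla v$ and $v\nabla w_n$ tend to zero
in $L^{a_1}_tL^{b_1}_x$, where $\frac1{a_1}=\frac1a+\frac1{2p}$ and
$\frac1{b_1}=\frac1b+\frac1{2p}$. Approximate $v$ in $L^{2p}_{t,x}$, and $\nabla v$
in $L^a_tL^b_x$, by bounded functions of compact support. It is then enough that
$w_n$ and $\nabla w_n$ tend to zero locally in $L^{a_1}_tL^{b_1}_x$. This follows
by interpolating \eqref{local zero} with the bound in $X(J_n)$, because
$1<a_1<\min(a,2p)$ and $1<b_1<\min(b,2p)$.

Our second claim is that for any choice of $t_n\in J_n$,
\begin{equation}\label{decouple H}
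\langle\vec v(t_n),\vec w_n(t_n)\rangle_{\cH}
=\langle U(-t_n)\vec v(t_n),U(-t_n)\vec w_n(t_n)\rangle_{\cH}\to0.
\end{equation}
The vectors $U(-t_n)\vec v(t_n)$ are precompact, by Theorem~\ref{T:local}(ii). The
functions $1_{[0,t_n]}\nabla F(w_n)$ are bounded in the reflexive space
$L^{b'}_tL^{a'}_x$, so by \eqref{local zero} they converge weakly to zero there.
The Duhamel integral is a bounded linear map from $Y$ to $\cH$. Hence
\eqref{duhamel} gives $U(-t_n)\vec w_n(t_n)\wto0$, and \eqref{decouple H} follows.

By \eqref{decouple F} and stability, $\|u_n-v-w_n\|_{Z(J_n)}\to0$. In particular,
$S_{J_n}(u_n)$ is bounded. Using \eqref{decouple H} as well, we get
\[
\sup_{t\in J_n}\bigl(\|\vec v(t)\|_{\cH}^2+\|\vec w_n(t)\|_{\cH}^2\bigr)\le M_c^2+o(1).
\]
In view of \eqref{both large}, both norms are at most $M_1$ on $J_n$ when $n$ is
large. The left side of \eqref{bootstrap} is then at most $2L(M_1)$, and maximality
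forces $J_n=[0,T_n]$. This contradicts $S_{[0,T_n]}(u_n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
We will use the following consequence of stability, and its time reversal. Suppose
that $\vec u_n(0)\to f$ and $S_{[0,T_n]}(u_n)\to\infty$. Then the maximal-lifespan
solution with data $f$ blows up forward. Moreover, each interval $[0,T]$ in its
lifespan lies in $[0,T_n]$ for large $n$, and on it this solution is the limit of
$u_n$ in $Z$.

\emph{Step 1: a minimal blowup solution.} Choose solutions $u_n$ on compact
intervals $I_n$, bounded in $\cH$ by $M_c+\frac1n$, with $S_{I_n}(u_n)\ge2n+1$.
Divide $I_n$ into three intervals, so that the middle one has scattering size $1$
and the others have scattering size at least $n$. Apply Lemma~\ref{L:bubble} to the
middle intervals. After translating and rescaling, we have $\vec u_n(0)\wto f\ne0$,
and the scattering size diverges on both sides of $t=0$. By
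Proposition~\ref{P:PS}, the convergence is strong. Thus the maximal-lifespan
solution $u:I\times\R^3\to\R$ with data $f$ blows up in both directions and
satisfies $\sup_I\|\vec u\|_{\cH}\le M_c$.

\emph{Step 2: compactness modulo symmetries.} Let $t_n\in I$ be arbitrary. Choose
$t_n'>t_n$ with $S_{[t_n,t_n']}(u)=1$. Along a subsequence, Lemma~\ref{L:bubble}
and Proposition~\ref{P:PS} provide $s_n\in[t_n,t_n']$ and $g_n=g_{\lambda_n,y_n}$
such that the solutions $\vec v_n(t):=g_n\vec u(s_n+\lambda_nt)$ have strongly
convergent data. The solution $v$ with the limiting data blows up backward, so
$S_{[\tau,0]}(v)=2$ for some $\tau<0$ in its lifespan. The times
$\tau_n:=(t_n-s_n)/\lambda_n$ satisfy $S_{[\tau_n,0]}(v_n)\le1$, and hence lie in
$[\tau,0]$ for large $n$. Therefore a subsequence of
$g_n\vec u(t_n)=\vec v_n(\tau_n)$ converges to a point on the orbit of $v$, which
is necessarily non-zero.

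\emph{Step 3: the parameters.} The functional
$f\mapsto\sup_g\int_{B(0,1)}e[gf]$ is invariant under symmetries, lower
semicontinuous, and positive for $f\ne0$. By Step~2, it has a positive lower bound
on the orbit of $u$. So there are symmetries $g(t)=g_{1/N(t),x(t)}$ with
\begin{equation}\label{selection}
\inf_{t\in I}\int_{B(0,1)}e[g(t)\vec u(t)]\,dx>0.
\end{equation}
Given $t_n\in I$, use Step~2 to pass to a subsequence with $g_n\vec u(t_n)\to h$.
Then $g(t_n)\vec u(t_n)=g(t_n)g_n^{-1}h+o(1)$. If the parameters of
$g(t_n)g_n^{-1}$ left every compact subset of $(0,\infty)\times\R^3$, this sequence
would converge weakly to zero. That is excluded by \eqref{selection} and
Lemma~\ref{L:local energy}(iii). Hence $g(t_n)\vec u(t_n)$ has a convergent
subsequence. The closure $\cK$ of $\{g(t)\vec u(t):t\in I\}$ is therefore compact,
and it omits zero by \eqref{selection}. Thus $u$ is an enemy.
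\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\end{document}
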